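# A short proof of the optimal constant for private mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulesza, Suresh and Wang proved that private mean estimation has the same asymptotic minimax error in the add-remove and swap models, and that their hourglass estimator attains it. We give a short, self-contained proof. The staircase optimality theorem, which their lower bound quotes, is replaced by two identities for one quadratic polynomial. The minimax upper bound follows from the ordinary swap-model estimator, which after clipping is almost private in the add-remove model. We also give a short analysis of the hourglass estimator itself.

## 1. The theorem

A dataset $D$ is a finite multiset in $[\ell,u]$, with size $n$, sum $s$ and mean $\mu=s/n$. Two datasets are *add-remove neighbors* if one is obtained from the other by adding a record. They are *swap neighbors* if one is obtained from the other by changing a record. A randomized estimator $A$ is $\varepsilon$-DP if
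$$\Pr[A(D)\in S]\le e^{\varepsilon}\Pr[A(D')\in S]$$
for all neighbors $D,D'$ and all Borel sets $S$. Let $R_{\rm ar}(\varepsilon,n_0)$ and $R_{\rm sw}(\varepsilon,n_0)$ denote the value of
$$\inf_{A\ \varepsilon\text{-DP}}\ \sup_{|D|\ge n_0}\ |D|^2\,\mathbb E\big(A(D)-\mu(D)\big)^2$$
in the two models. Put
$$b=e^{-\varepsilon},\qquad \sigma^2(\varepsilon)=\frac{\big(b(1+b)/2\big)^{2/3}+b}{(1-b)^2}.$$

**Theorem.** Let $\varepsilon>0$, $n_0\ge1$ and $w=u-\ell>0$.

- **(a)** Both $R_{\rm ar}(\varepsilon,n_0)$ and $R_{\rm sw}(\varepsilon,n_0)$ are at least $w^2\sigma^2(\varepsilon)$.
- **(b)** We have $R_{\rm sw}(\varepsilon,n_0)\le w^2\sigma^2(\varepsilon)$. If $n_0>1/\varepsilon$, then $R_{\rm ar}(\varepsilon,n_0)\le w^2\sigma^2(\varepsilon-1/n_0)$.
- **(c)** The hourglass estimator $\hat\mu$, which does not depend on $n_0$, is $\varepsilon$-DP in the add-remove model. There is a constant $C_\varepsilon$ such that, on every dataset of size $n\ge1$,
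$$n^2\,\mathbb E(\hat\mu-\mu)^2\le w^2\big(\sigma(\varepsilon)+C_\varepsilon/n\big)^2 .$$

Thus, for every $\varepsilon>0$,
$$\lim_{n_0\to\infty}R_{\rm ar}(\varepsilon,n_0)=(u-\ell)^2\sigma^2(\varepsilon).$$
This equals the swap-model risk, and the hourglass estimator attains it. This is the main result of Kulesza, Suresh and Wang [1, Theorems 3 and 4, Corollary 2], with quantitative bounds in place of their $o(1)$ terms.

### Previous proofs

The upper bound in [1] constructs the two-dimensional hourglass noise, checks its privacy region by region, and computes its marginals. It then controls a noisy ratio by a truncated second-order expansion, a moment lemma and a tail lemma.

The lower bound in [1] reduces to sum estimation and quotes Geng and Viswanath [2] for the constant $\sigma^2(\varepsilon)$. They proved, by a long sequence of reductions on the noise distribution, that *staircase* noise is the best additive noise. This noise was also found by Soria-Comas and Domingo-Ferrer [3]. The extension in [2] to noise that depends on the query value assumes that the dependence is periodic and piecewise constant. Melbourne, Diaz and Asoodeh [4] recently proved optimality among additive mechanisms in every dimension, using rearrangement and extreme points. Both [2] and [4] cover more general losses than we need.

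Takakura, Liew and Hasegawa [5] extend [1] to variances and covariances. Takakura [6] obtains sharper instance-wise constants, using a two-phase estimator with a privately selected budget. Both papers derive their lower bounds by reduction to sum estimation.

### What is new

The contribution is the proof, which uses no result from these papers.

1. One dual certificate proves that the staircase minimizes the variance and computes that variance at the same time (Section 2). A direct averaging argument then handles arbitrary estimators in both models (Section 3). No rearrangement, compactness or extreme points are needed.
2. The minimax upper bound needs no two-dimensional noise, noisy count or ratio expansion (Section 4).
3. For the hourglass estimator, one pointwise inequality replaces the expansion and the moment and tail lemmas (Section 5).

Sections 2–4 prove the minimax formula. Section 5 is needed only for the statement about that particular estimator.

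Several ingredients have precedents. Weak duality was used for Laplace noise in [7]. Averaging over a nearly invariant prior is the Hunt–Stein idea, used for private linear queries in [8]. Padding with constant records comes from [1]. Dividing a noisy sum by the exact count and then clipping is discussed, for Laplace noise, in [9, Chapter 2].

**Conventions.** An affine change of variables preserves privacy and scales squared errors by $w^2$, so we take $[\ell,u]=[0,1]$. We write $\operatorname{clip}$ for projection onto $[0,1]$, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

## 2. The staircase inequality

Call a probability density $f$ on $\mathbb R$ *$\varepsilon$-admissible* if
$$f(y)\ge e^{-\varepsilon}f(x)\qquad\text{whenever }|x-y|\le1 .$$
Set
$$c=\frac b{1-b},\qquad \rho=\big(c\,(c+\tfrac12)(c+1)\big)^{1/3},\qquad \gamma=\rho-c\in(0,1).$$
Then $b=c/(c+1)$ and $\sigma^2(\varepsilon)=\rho^2+c(c+1)$. Define the rounding map $r$ and the staircase density $f_\varepsilon$ by
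$$r(z)=\operatorname{sgn}(z)\,\lfloor |z|+1-\gamma\rfloor,\qquad f_\varepsilon(z)\propto b^{|r(z)|}.$$
Moving $z$ by at most $1$ changes $|r(z)|$ by at most $1$, so $f_\varepsilon$ is $\varepsilon$-admissible. It decays exponentially, so all its moments are finite.

**Lemma.** Every $\varepsilon$-admissible density $f$ satisfies $\int x^2f(x)\,dx\ge\sigma^2(\varepsilon)$. Equality holds for $f_\varepsilon$.

*Proof.* The quadratic $q(x)=(x+c)^2-\rho^2$ is negative on $[0,\gamma)$ and positive on $(\gamma,\infty)$. It satisfies
$$(c+1)\big(q(x)-b\,q(x+1)\big)=x^2-\sigma^2, \tag{1}$$
$$\int_0^\gamma q+b\int_\gamma^1 q=0. \tag{2}$$
For (1), expand $(c+1)q(x)-c\,q(x+1)$. For (2), put $Q(y)=y^3/3-\rho^2y$. Then $c+1$ times the left side of (2) is
$$Q(\rho)+c\,Q(c+1)-(c+1)Q(c)=-\tfrac23\rho^3+\tfrac13c(c+1)(2c+1)=0 .$$

We may assume that $f$ has a finite second moment. The function $g(x)=f(x)+f(-x)$ is a probability density on $[0,\infty)$, and $g(y)\ge b\,g(x)$ whenever $|x-y|\le 1$. Integrating (1) against $g$ gives
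$$\frac{\int x^2f(x)\,dx-\sigma^2}{c+1}=\int_0^1 q(x)g(x)\,dx+\int_1^\infty q(x)\big(g(x)-b\,g(x-1)\big)\,dx .$$
The second integrand is nonnegative. For the first integral, let $a=\sup_{[0,1]}g$, so that $ba\le g\le a$ on $[0,1]$. By the signs of $q$ and (2),
$$\int_0^1qg\ \ge\ a\int_0^\gamma q+ba\int_\gamma^1q=0 .$$

For $f_\varepsilon$ we have $g=a$ on $[0,\gamma)$, $g=ba$ on $[\gamma,1]$, and $g(x)=b\,g(x-1)$ for $x\ge1$. So both integrals vanish. ∎

## 3. The lower bound: proof of (a)

Let $A$ be $\varepsilon$-DP in either model, and suppose that $|D|\,\|A(D)-\mu(D)\|_2\le B$ whenever $|D|\ge n_0$. We must show that $B\ge\sigma(\varepsilon)$. The idea is that, on a random dataset whose law barely changes when a record is added, the error of $A$ behaves like admissible noise.

**A random dataset.** Fix positive integers $m$, $L$ and $N\ge\max(n_0,2mL)$. For $h\in\mathbb Z^m$, let $D_h$ contain $L+h_j$ copies of $j/m$ for $j=1,\dots,m$, with each multiplicity truncated to $[0,2L]$. Pad $D_h$ with zeros: exactly $N$ zeros in the add-remove model, and enough to make $|D_h|=N$ in the swap model. Let
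$$t(h)=\sum_{j=1}^m (L+h_j)\frac jm$$
be the sum before truncation. Draw $H\in\mathbb Z^m$ with probabilities $\pi(h)\propto \exp(-\sum_j|h_j|/m)$, and put
$$X=N\,A(D_H)-t(H).$$

**The histogram of $X$ is admissible.** Fix $j$ and a sign, and let $h'$ be $h$ with $h_j$ replaced by $h_j\pm1$. Then:

- $\pi(h')\ge e^{-1/m}\pi(h)$;
- $D_{h'}$ and $D_h$ are equal or are neighbors;
- $t(h')=t(h)\pm j/m$.

Since $h\mapsto h'$ is a bijection of $\mathbb Z^m$, every Borel set $S$ satisfies
$$\begin{aligned}
\Pr[X\in S]&=\sum_h\pi(h')\Pr\big[NA(D_{h'})\in S+t(h')\big]\\
&\ge e^{-\varepsilon-1/m}\sum_h\pi(h)\Pr\big[NA(D_h)\in S+t(h)\pm j/m\big]\\
&=e^{-\varepsilon-1/m}\Pr[X\in S\pm j/m].
\end{aligned}$$
Divide $\mathbb R$ into bins $[i/m,(i+1)/m)$, and let $Y$ be a uniform point of the bin containing $X$. Two points at distance at most $1$ lie in bins whose indices differ by at most $m$. Taking $S$ to be a bin therefore shows that the density of $Y$ is $(\varepsilon+1/m)$-admissible. By the Lemma,
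$$\sigma(\varepsilon+1/m)\le\|Y\|_2\le\|X\|_2+1/m. \tag{3}$$

**Comparing $X$ with the error of $A$.** Let $n,s,\mu$ refer to $D_H$, so that $N\le n\le N+2mL$ and $s\le2mL$. Write
$$X=N\big(A(D_H)-\mu\big)-\frac{(n-N)s}{n}+\big(s-t(H)\big).$$
Bounding the three terms in order gives
$$\|X\|_2\le B+\frac{(2mL)^2}{N}+\sum_{j=1}^m\big\|(|H_j|-L)_+\big\|_2 .$$
Insert this in (3). Let $N\to\infty$ and then $L\to\infty$. The last sum tends to $0$, because the law of $H$ depends only on $m$ and has finite second moments. We obtain $\sigma(\varepsilon+1/m)\le B+1/m$. Letting $m\to\infty$ gives $B\ge\sigma(\varepsilon)$. ∎

## 4. The upper bound: proof of (b)

In the swap model, output $\operatorname{clip}((s+Z)/n)$ with $Z\sim f_\varepsilon$. A swap fixes $n$ and moves $s$ by at most $1$, so admissibility gives privacy. The error is at most $|Z|/n$, and $\mathbb EZ^2=\sigma^2(\varepsilon)$.

Almost the same estimator works in the add-remove model. Put $\varepsilon'=\varepsilon-1/n_0$ and output
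$$A(D)=\operatorname{clip}\Big(\frac{s+Z}{N}\Big),\qquad N=\max(n,n_0),\quad Z\sim f_{\varepsilon'} .$$
For $n\ge n_0$ the error is again at most $|Z|/n$, so $n^2\,\mathbb E(A(D)-\mu)^2\le\sigma^2(\varepsilon')$.

It remains to check privacy. The output has density
$$N f_{\varepsilon'}(Ny-s)\qquad(0<y<1),$$
together with an atom $\Pr[Z\le -s]$ at $y=0$ and an atom $\Pr[Z\ge N-s]$ at $y=1$.

Adding a record $x\in[0,1]$ changes $Ny-s$ by either $-x$ or $y-x$. For every $y\in[0,1]$, **this change is at most $1$ in absolute value**. By admissibility, $f_{\varepsilon'}(Ny-s)$ and both tail probabilities change by a factor in $[e^{-\varepsilon'},e^{\varepsilon'}]$. The prefactor $N$ changes by a factor between $1$ and $1+1/n_0\le e^{1/n_0}$. Hence $A$ is $\varepsilon$-DP on datasets of all sizes. ∎

This completes the proof of the minimax formula.

## 5. The hourglass estimator: proof of (c)

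Draw $(Z,K)\in\mathbb R\times\mathbb Z$ with density proportional to $b^{d(z,k)}$, with respect to Lebesgue measure times counting measure, where
$$d(z,k)=|r(z)|+|k-r(z)|. \tag{4}$$
The estimator is
$$\hat\mu=\operatorname{clip}\Big(\frac{s+Z}{n+K}\Big),$$
with any fixed value in $[0,1]$ when $n+K=0$.

This is Algorithm 3 of [1] with hourglass noise $(Z_1,Z_2)=(Z,K-Z)$ and the variance-optimal $\gamma$. Indeed, for $z\ge0$, formula (4) gives $d=k$ when $z<k+\gamma$. It gives $d=k+2i$ when $k+\gamma+i-1\le z<k+\gamma+i$ with $i\ge1$. Also $d(-z,-k)=d(z,k)$. These are the exponents that define the hourglass density. The form (4) corresponds to the sampling procedure in [1].

**Privacy.** Adding a record $x\in[0,1]$ shifts $(s,n)$ by $(x,1)$. So the pair $(s+Z,n+K)$, and hence $\hat\mu$, is $\varepsilon$-DP provided that
$$|d(z+x,k+1)-d(z,k)|\le1 .$$
Let $i=r(z)$ and $i'=r(z+x)$. The map $r$ is nondecreasing and takes each nonzero integer value on a half-open interval of length $1$. So a step of length at most $1$ can skip only the value $0$. Thus $i'=i$, or $i'=i+1$, or $(i,i')=(-1,1)$. In these cases the pair $(i,\,k-i)$ becomes, respectively,
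$$(i,\ k-i+1),\qquad(i+1,\ k-i),\qquad(-i,\ k-i-1).$$
In each case its $\ell_1$ norm, which is $d$, changes by $1$.

**Both $Z$ and $K-Z$ have density $f_\varepsilon$.** Summing $b^{d(z,k)}$ over $k$ gives a constant times $b^{|r(z)|}$, which proves the claim for $Z$.

For $K-Z$ it suffices to show that $d(\cdot,k)$ is symmetric about $k/2$. Since $d(-z,-k)=d(z,k)$, we may take $k\ge0$. On $[0,k]$ we have $d(\cdot,k)=k$. For $t\ge0$ we have $r(-t)=-r(t)$ and $r(k+t)=k+r(t)$, so
$$d(-t,k)=k+2r(t)=d(k+t,k).$$

**Error.** Put
$$\Delta=|\hat\mu-\mu|,\qquad W=Z-\mu K=(1-\mu)Z-\mu(K-Z).$$
By the previous step and the triangle inequality, $\|W\|_p\le\|Z\|_p$ and $\|K\|_p\le2\|Z\|_p$ for all $p\ge1$.

Before clipping, the error is $W/(n+K)$. Hence $|n+K|\,\Delta\le|W|$, which also holds when $n+K=0$. It follows that
$$n\Delta\le|W|+|K|\,\Delta. \tag{5}$$
Since $\Delta\le1$, (5) gives $\Delta\le(|W|+|K|)/n$. Substituting this into the right side of (5) yields
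$$n\Delta\le|W|+\frac{|K|\,(|W|+|K|)}{n}.$$
Take $L^2$ norms and apply Cauchy–Schwarz to the product:
$$n\|\Delta\|_2\le\|W\|_2+\frac{\|K\|_4\big(\|W\|_4+\|K\|_4\big)}n\le\sigma(\varepsilon)+\frac{6\|Z\|_4^2}{n}.$$
This is (c), with $C_\varepsilon=6\|Z\|_4^2<\infty$. ∎
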